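\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{comments}[lemma]{Comments}

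\title{\sffamily\bfseries Binary forms with the same value set.\\ The case of arbitrary forms and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\OO$ be the ring of $S$--integers of a number field. We determine when two binary forms $F, G \in \C[X, Y]$ satisfy $F(\OO^2) = G(\OO^2)$, with no assumption on their degrees, discriminants or automorphism groups. Outside one explicit family, the classes with a given value set correspond to the ideals $\n$ such that a certain automorphism group is transitive on $\PP^1(\OO/\n)$. In particular, over every such ring, a form with automorphism group ${\bf D}_4$ is determined by its values.
\end{abstract}

\section{Introduction}
Let $K \subset \C$ be a number field, let $S$ be a finite set of places containing the infinite ones, and let $\OO$ be the ring of $S$--integers. A \emph{form} is a non-constant homogeneous polynomial in $\C[X, Y]$. We answer the following question.

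\begin{question}
\label{question}
Given a form $F$, which forms $G$ satisfy $F(\OO^2) = G(\OO^2)$?
\end{question}

For $\OO = \Z$ and quadratic forms, the problem was studied by Schering \cite{Sch}, Delone \cite{De}, Watson \cite{Wa}, Li \cite{Li} and Fouvry--Koymans \cite{FKquad}. The work closest to ours is the series \cite{FK1, FK2, FK3} of Fouvry and Koymans. It settles the case where $\OO = \Z$ and where $F$ and $G$ have rational coefficients, non-zero discriminant and the same degree $d \geq 3$. Their proof goes through the ten possible automorphism groups. The main theorem of \cite{FK2} concerns the group ${\bf D}_4$ of the eight signed permutation matrices, and says that $G$ is then $\GL(2, \Z)$--equivalent to $F$. The groups ${\bf D}_3$ and ${\bf D}_6$ are handled in \cite{FK3} with a computer enumeration of coverings of $\Z^2$ by six lattices. Such coverings are studied further by Cremona and Koymans \cite{CK}.

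Since $\OO$ need not be principal, we allow the variables to run over any \emph{lattice}, that is, any finitely generated $\OO$--submodule of $K^2$ of rank $2$. A \emph{pair} $(F, L)$ consists of a form and a lattice, and its \emph{value set} is $F(L)$. Two pairs $(F, L)$ and $(G, M)$ are \emph{equivalent} if $G \circ \tau = F$ and $\tau L = M$ for some $\tau \in \GL(2, K)$. For $L = M = \OO^2$, this is $\GL(2, \OO)$--equivalence. In the terminology of \cite{FK1}, a pair is \emph{extraordinary} if some inequivalent pair has the same value set. We put
$$
\Aut(F, K) := \{\gamma \in \GL(2, K) : F \circ \gamma = F\}, \quad \Aut(F, L) := \{\gamma \in \Aut(F, K) : \gamma L = L\}.
$$
All ideals below are non-zero. For an ideal $\n$ of $\OO$, the set
$$
\PP(L, \n) := \{M \subseteq L : L/M \simeq \OO/\n\}
$$
is a copy of $\PP^1(\OO/\n)$, with $\Nm \n \prod_{\p \mid \n} (1 + 1/\Nm \p)$ elements. Finally, a pair is \emph{degenerate} if its value set is
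\begin{equation}
\label{degenerate}
\{c z^a : z \in \mathfrak a\}
\end{equation}
for some $c \in \C^*$, some integer $a \geq 1$ and some fractional ideal $\mathfrak a$.

\begin{theorem}
\label{central}
\begin{enumerate}
\item Let $(F, L)$ be a non-degenerate pair. There exists a lattice $L_0 \supseteq L$ with the following property. A pair has value set $F(L)$ if and only if it is equivalent to $(F, M)$, where $M \in \PP(L_0, \n)$ and $\n$ is an ideal such that
\begin{equation}
\label{transitive}
\Aut(F, L_0) \text{ acts transitively on } \PP(L_0, \n).
\end{equation}
This gives a bijection between the equivalence classes of pairs with value set $F(L)$ and the ideals $\n$ satisfying \eqref{transitive}.
\item Up to equivalence, the pairs with value set \eqref{degenerate} are $(cX^a, \mathfrak a \oplus \mathfrak b)$, where $\mathfrak b$ is a fractional ideal, and $(cX^aY^{ae}, \mathfrak a \oplus \OO)$, where $e \geq 1$ is an integer.
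\end{enumerate}
\end{theorem}

The first consequence contains the main theorem of \cite{FK2}.

\begin{corollary}
\label{corD4}
Suppose that $\Aut(F, K)$ is finite and preserves a set of one or two lines of $K^2$. Then no pair $(F, L)$ is extraordinary. This applies when $\Aut(F, K)$ is conjugate to ${\bf D}_4$, and when $F = \alpha X^d + \beta Y^d$ with $\alpha\beta \neq 0$ and $d \geq 3$.
\end{corollary}

The second one frees the classification of \cite{FK1, FK2, FK3} from its hypotheses on the coefficients, the discriminants and the degrees.

\begin{corollary}
\label{corZ}
Let $F$ be a form such that $\Aut(F, \Q)$ is finite, for instance a form with at least three distinct zeros in $\PP^1(\C)$. Let $G$ be any form which is not $\GL(2, \Z)$--equivalent to $F$. Then $F(\Z^2) = G(\Z^2)$ if and only if $F$ and $G$ are $\GL(2, \Z)$--equivalent, in some order, to $H(X, Y)$ and $H(2X, Y)$, where $H$ has an automorphism of order $3$ in $\GL(2, \Z)$.
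\end{corollary}

In general there may be more than two classes, and odd primes play a role.

\begin{example}
Let $\OO = \Z$ and $F = (X^2 + XY - Y^2)^2$. This is the square of the norm form of $\Z[\varphi]$, where $\varphi^2 = \varphi + 1$, so multiplication by $\varphi$ is an automorphism. Since $3$ is inert, $\PP^1(\Z/3^j)$ is the group $(\Z[\varphi]/3^j)^*/(\Z/3^j)^*$, of order $4 \cdot 3^{j - 1}$. The equalities $\varphi^2 = 1 + \varphi$ and $\varphi^4 = 2 + 3\varphi$ show that $\varphi$ generates this group. Hence the infinitely many inequivalent forms $F(X, 3^jY)$, $j \geq 0$, have the same value set.
\end{example}

\begin{example}
Let $\OO$ be the ring of integers of $K = \Q(\sqrt 5, \sqrt{-2})$. This field splits Hamilton's quaternions, so $\mathrm{SL}(2, K)$ contains the binary icosahedral group $\Gamma$. Let $F$ and $L_0$ be $\Gamma$--invariant, and let $\p$ be a prime of norm $59$. Only $\pm 1 \in \Gamma$ have an eigenvalue in $\OO/\p$, so $\Gamma/\{\pm 1\}$ acts freely, hence transitively, on the $60$ elements of $\PP(L_0, \p)$. Thus $F$ takes the same values on $L_0$ and on a sublattice of index $59$.
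\end{example}

We follow \cite{FK1} in reducing the problem to coverings by lattices, but we use no result of \cite{FK1, FK2, FK3} and no computer calculation. In \S \ref{sValues} we carry out the reduction for forms with a finite automorphism group. In \S \ref{sCoverings} we solve the covering problem for all groups at once, without listing coverings. The forms with an infinite automorphism group are treated in \S \ref{sToric}, and the proofs are completed in \S \ref{sProof}.

\section{From value sets to coverings}
\label{sValues}
\subsection{Definitions and statement}
\begin{definition}
A form is rational if it is a constant multiple of an element of $K[X, Y]$. It is toric if it is rational and has at most two distinct zeros in $\PP^1(\C)$.
\end{definition}

A toric form visibly has an infinite automorphism group. Conversely, let $G$ be non-toric. If $G$ has at least three zeros, then $\Aut(G, K)$ is finite because it permutes them. If $G$ is not rational, write $G = \sum c_iG_i$ with $G_i \in K[X, Y]$ and with $c_i$ linearly independent over $K$. Two of the $G_i$, say $G_1$ and $G_2$, are linearly independent. Over any field containing $K$,
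\begin{equation}
\label{finitefibre}
\text{the system } G_1(y) = g_1,\ G_2(y) = g_2 \text{ has finitely many solutions if } g_1 \neq 0,
\end{equation}
since $y$ is a zero of $g_1G_2 - g_2G_1 \neq 0$. So $\Aut(G, K)$ is finite again. Therefore the set
$$
\Isom(G \to F, K) := \{\tau \in \GL(2, K) : G \circ \tau = F\}
$$
is finite whenever $G$ is non-toric. This section is devoted to the following result.

\begin{theorem}
\label{inclusion}
Let $(F, L)$ and $(G, M)$ be pairs, where $F$ and $G$ are non-toric and $\deg F \leq \deg G$. If $F(L) \setminus G(M)$ is finite, then
\begin{equation}
\label{covering}
L \subseteq \bigcup_{\tau \in \Isom(G \to F, K)} \tau^{-1}M.
\end{equation}
In particular, $\Isom(G \to F, K)$ is not empty, $\deg F = \deg G$ and $F(L) \subseteq G(M)$.
\end{theorem}

\begin{comments}
\begin{enumerate}
\item For equal value sets, and under the hypotheses of \cite{FK1} recalled above, this is \cite[Proposition 9.1]{FK1}.
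\item Our proof borrows four classical devices: D\"orge's approach to Hilbert's irreducibility theorem \cite{Do}, the passage to a sublattice on which a form is divisible by a prime, as in \cite{BS}, the use of Cramer's rule in \cite[Theorem 4]{HB}, and the lattice sieve of Greaves \cite{Gr}.
\item We prove nothing about inclusions with $\deg F > \deg G$. They are not needed for Question \ref{question}.
\end{enumerate}
\end{comments}

\subsection{Two lemmas}
Let $k = [K : \Q]$ and let $\OO_K$ be the ring of integers. For a place $v$ of local degree $k_v$, the absolute value $|\cdot|_v$ extends a standard absolute value of $\Q$, and is itself extended to $\overline K$. For $y \in K^2$ we put $\|y\|_v = \max(|y_1|_v, |y_2|_v)$ and $\|y\| = \max_{v \mid \infty} \|y\|_v$. The Weil height is
$$
h(z_0 : \dots : z_r) = \sum_v \frac{k_v}{k} \log \max_i |z_i|_v,
$$
and $h(z) = h(1 : z_1 : \dots : z_r)$ for $z \in K^r$. We use Roth's theorem \cite[Theorem 6.2.3]{BG} in the following shape. Given non-zero linear forms $m_v \in K[X, Y]$ for $v \in S$, we have
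\begin{equation}
\label{Roth}
\sum_{v \in S} \frac{k_v}{k} \log \frac{\|y\|_v}{|m_v(y)|_v} \leq \frac 52\, h(y_1 : y_2) + O(1)
\end{equation}
for all $y \in K^2$ at which no $m_v$ vanishes.

\begin{lemma}
\label{heightbound}
Let $G \in K[X, Y]$ be a form and let $y \in \OO^2$ satisfy $G(y) \neq 0$. Then
\begin{equation}
\label{easyheight}
h(y) \ll 1 + h(y_1 : y_2) + h(G(y)).
\end{equation}
If $G$ has at least three distinct zeros, then $h(y) \ll 1 + h(G(y))$.
\end{lemma}

\begin{proof}
Write $y = \lambda y^*$, where one coordinate of $y^*$ is $1$. Then $\lambda^{\deg G} = G(y)/G(y^*)$, which gives \eqref{easyheight}. For the second claim, enlarge $K$ and $S$ so that $G$ is divisible in $\OO[X, Y]$ by a product $P = m_1m_2m_3$ of pairwise non-proportional linear forms. We have $|P(y)|_v \gg \|y\|_v^2 \min_j |m_j(y)|_v$. The product formula and \eqref{Roth} give
$$
h(G(y)) \geq \sum_{v \in S} \frac{k_v}{k} \log |P(y)|_v \geq 3 \sum_{v \in S} \frac{k_v}{k} \log \|y\|_v - \frac 52\, h(y_1 : y_2) - O(1).
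$$
The last sum is at least $h(y_1 : y_2)$, since $y \in \OO^2$. We conclude by \eqref{easyheight}.
\end{proof}

From now on $B$ is a parameter tending to infinity, and implied constants do not depend on $B$. A set $\mathcal T$ of rational integers of size $O(B)$ is \emph{large} if it has at least $B^{1 - o(1)}$ elements. To \emph{shrink} $\mathcal T$ is to replace it by a large subset. By shrinking, we can make constant any quantity which takes $B^{o(1)}$ values on $\mathcal T$.

\begin{lemma}
\label{Dorge}
Let $\mathcal T$ be large. For $t \in \mathcal T$, let $y(t) \in \OO^2$ satisfy $h(y(t)) \ll \log B$. Suppose that two coprime polynomials in $K[T, Y_1, Y_2]$ of bounded degree, which may depend on $B$, vanish at all the points $(t, y(t))$. Then, after shrinking $\mathcal T$, we have $y(t) = R(t)$ for some $R \in K[T]^2$ of bounded degree.
\end{lemma}

\begin{proof}
There is a positive integer $\Delta \leq B^{O(1)}$, composed of primes below $S$, such that all the $\Delta y(t)$ lie in $\OO_K^2$. Let $z(t) \in \Z$ be a coordinate of $\Delta y(t)$ in a fixed $\Z$--basis of $\OO_K^2$. We may treat the $2k$ coordinates one after the other. We have $|z(t)| \leq B^C$ for a fixed integer $C \geq 1$.

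Taking resultants, we find non-zero polynomials $P_i$ of bounded degree with $P_i(t, y_i(t)) = 0$. Now $z(t)$ is a linear combination of the conjugates of the $y_i(t)$, with coefficients independent of $t$. Further resultants therefore place the points $(t, z(t))$ on a real plane curve of bounded degree. After shrinking, $z(t) = \phi(t)$ for one analytic branch $\phi$ of this curve, defined on an interval.

Suppose that $\phi$ is not a polynomial, and let $j = 2C + 1$. Then $\phi$ and $\phi^{(j)}$ are non-constant algebraic functions of bounded degree, so they take each value $O(1)$ times. Cut the interval at the points where $\phi = \pm B^C$ or $\phi^{(j)} \in \{0, \pm B^{-1/2}\}$. Consider one of the $O(1)$ open pieces on which $|\phi| < B^C$.

\smallskip
\noindent $\bullet$ Suppose that $|\phi^{(j)}| > B^{-1/2}$ on this piece. A $j$-th difference of $\phi$ with step $\eta$ equals $\eta^j \phi^{(j)}(\xi)$ for some $\xi$, and is at most $2^jB^C$ in size. So the piece has length $O(B^{1/2})$.

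\smallskip
\noindent $\bullet$ Suppose that $0 < |\phi^{(j)}| < B^{-1/2}$, and let $t_0 < \dots < t_j$ be elements of $\mathcal T$ in this piece. The divided difference of $\phi$ at these points equals some $\phi^{(j)}(\xi)/j!$, and its product with $\prod_{r < s} (t_s - t_r)$ is an integer. Hence $t_j - t_0 > B^{1/(j^2 + j)}$.

\smallskip
It follows that $|\mathcal T| \ll B^{1 - 1/(j^2 + j)}$, a contradiction. So $\phi$ is a polynomial. Its degree is bounded, and its coefficients are rational by interpolation.
\end{proof}

\subsection{Restriction to a line}
\label{sLine}
We begin the proof of Theorem \ref{inclusion}. Put $n = \deg F$ and $d = \deg G$, and fix $x_0 \in L$. After rescaling the variables, we may assume that $L, M \subseteq \OO^2$ and $x_0 \in \OO_K^2$. Choose a positive integer $D$ such that $D\OO^2 \subseteq L$ and $D\tau\OO^2 \subseteq M$ for all $\tau \in \Isom(G \to F, K)$. Let $\mathcal C := x_0 + D\OO_K^2$.

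We will choose $K$--linearly independent vectors $u \in \mathcal C$ and $w \in D\OO_K^2$ of height $O(\log B)$. The polynomial $f(T) := F(u + Tw)$ is not constant, since $F$ is not toric. So for all but $O(1)$ integers $t$, which we always discard, we can pick $y(t) \in M$ with
$$
G(y(t)) = f(t) \neq 0.
$$
Our task is to arrange that Lemma \ref{Dorge} applies. It then produces $R \in K[T]^2$ with
\begin{equation}
\label{section}
G(R(T)) = F(u + Tw)
\end{equation}
and with $R(t) \in M$ for some integer $t$. Suppose moreover that
\begin{equation}
\label{linear}
n = d \quad \text{and} \quad \deg R = 1.
\end{equation}
Then the linear map $\tau$ defined by $\tau(u + Tw) = R(T)$ satisfies $G \circ \tau = F$ by homogeneity. It is invertible because $F$ is not toric. Since $\tau(u + tw) \in M$ and $u + tw \in \mathcal C$, we get $\tau x_0 \in M$, which proves \eqref{covering}.

We fix some notation according to the nature of $G$.

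\smallskip
\noindent $\bullet$ If $G$ is not rational, write $F = \sum c_iF_i$ and $G = \sum c_iG_i$, with $F_i, G_i \in K[X, Y]$ and with $c_i$ linearly independent over $K$. For $x, y \in K^2$, the equation $F(x) = G(y)$ means that $F_i(x) = G_i(y)$ for all $i$. We may assume that $F_1 \neq 0$. As $L$ is Zariski dense, this forces $G_1 \neq 0$. So we may also assume that $G_1$ and $G_2$ are linearly independent.

\smallskip
\noindent $\bullet$ If $G$ is rational, we may assume that $G \in K[X, Y]$. Then $F$ takes values in $K$ on a Zariski dense subset of $K^2$, so $F \in K[X, Y]$. Both forms have at least three zeros, and after scaling they lie in $\OO_K[X, Y]$. Over the splitting field $K'$ of $FG$ we write
$$
F = c \prod_i \ell_i^{\mu_i}, \qquad G = c' \prod_j m_j^{\nu_j},
$$
where each product runs over pairwise non-proportional linear forms with integral coefficients. A prime of $\OO_K$ is \emph{good} if it is outside $S$, unramified in $K'$, and coprime to $D$, $c$, $c'$ and all the non-zero determinants $\det(\ell_i, \ell_{i'})$, $\det(m_j, m_{j'})$. By Lemma \ref{heightbound} we have $h(y(t)) \ll \log B$ for $t \ll B$.

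\begin{lemma}
\label{generic}
There is a finite set $\mathcal E \subset \PP^1(K)$, depending only on $F$ and $G$, such that \eqref{section} implies \eqref{linear} whenever the direction $[w]$ is not in $\mathcal E$.
\end{lemma}

\begin{proof}
We put the zeros of $F$ in $\mathcal E$, so that $\deg f = n$. Let $e = \deg R \geq 1$. If \eqref{linear} fails, then $de > n$. We show that this leaves finitely many choices for $[w]$. We view $U$ and $T$ as linear forms in $X, Y$ through $(X, Y) = Uu + Tw$. Thus $[w]$ is the zero of $U$.

Suppose that $G$ is not rational. The vector $\rho = U^{n/d}R(T/U)$, with entries in a fixed algebraic closure of $K(X, Y)$, satisfies $G_1(\rho) = F_1$ and $G_2(\rho) = F_2$. By \eqref{finitefibre} it lies in a fixed finite set. It determines $[w]$, since $U = 0$ is the polar locus of the pair of rational functions $(\rho_1^d, \rho_2^d)$.

Suppose that $G$ is rational. The leading coefficient of $R$ is a zero of one of the $m_j$, say $m_1$, and $\deg m_j(R) = e$ for $j \geq 2$. The relations
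$$
\nu_1 \deg m_1(R) + (d - \nu_1)e = n \leq d, \qquad \deg m_1(R) < e
$$
force $m_1(R)$ to be a non-zero constant. So the forms $P_j = U^e m_j(R(T/U))$, for $j = 2, 3$, are coprime divisors of $F$ of degree $e$, and $U^e$ is a linear combination of them. Up to scalars, $P_2$ and $P_3$ lie in a fixed finite set. If $e \geq 2$, then $[w]$ is one of the finitely many ramification points of the map $(P_2 : P_3)$. If $e = 1$, then $UR(T/U)$ defines a homography which sends $[w]$ and the zeros of $F$ to zeros of $G$. As $F$ has at least three zeros, there are finitely many such homographies, and finitely many $[w]$.
\end{proof}

\subsection{If $G$ is not rational}
Fix $u$ and $w$ with $[w] \notin \mathcal E$, let $1 \leq t \leq B$, and put $f_i(T) = F_i(u + Tw)$. We discard the zeros of $f_1$. The non-constant rational function $G_2/G_1$ on $\PP^1$ takes the value $f_2(t)/f_1(t)$ at $y(t)$. So $h(y_1(t) : y_2(t)) \ll \log B$, and \eqref{easyheight} applied to $G_1$ gives $h(y(t)) \ll \log B$.

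The polynomials $G_i(Y_1, Y_2) - f_i(T)$, for $i = 1, 2$, are coprime. Indeed, a common factor would involve $Y_1$ or $Y_2$, and would contradict \eqref{finitefibre} for a general value of $T$. Lemmas \ref{Dorge} and \ref{generic} finish this case.

\subsection{If $G$ is rational and all its multiplicities are at most $d/2$}
Let $Q = B^A$, where $A$ is a constant, large in terms of $d$ and $[K' : K]$.

\subsubsection{Choice of the line}
By Chebotarev's theorem, there are $\gg Q^k/\log Q$ good primes $\q$ with $Q^k < \Nm\q \leq 2Q^k$ which split completely in $K'$. For each of them fix a prime $\mathfrak Q \mid \q$ of $K'$. Two distinct such primes define a subgroup
$$
\mathcal L := \{x \in \OO_K^2 : \mathfrak Q_1 \mid \ell_1(x) \text{ and } \mathfrak Q_2 \mid \ell_2(x)\}
$$
of index $\Nm(\q_1\q_2) \leq 4Q^{2k}$ in $\OO_K^2$.

A non-zero $x \in \OO_K^2$ with $\|x\| \leq Q/(\log Q)^2$ lies in $\mathcal L$ for $O(1)$ choices of $(\q_1, \q_2)$. If $\ell_1(x)\ell_2(x) \neq 0$, this follows by taking norms. If for instance $\ell_1(x) = 0$, then $x \in \mathcal L$ implies $x \in \q_2\OO_K^2$, which is impossible as $\|x\|^k < \Nm\q_2$. There are only $O(Q^{2k}/(\log Q)^{4k})$ such $x$, so we can choose $(\q_1, \q_2)$ such that $\mathcal L$ contains none of them. By Minkowski's second theorem, $\mathcal L$ then has a $\Z$--basis of vectors of size $O(Q(\log Q)^{4k})$.

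This basis contains $K$--linearly independent vectors $\xi, \xi'$ with $\xi \notin \q_1\OO_K^2$. Among the vectors $D(\xi + s\xi')$, with $0 \leq s \leq |\mathcal E| + 1$, at most one lies in $\q_1\OO_K^2$. We take for $w$ one which does not, and which satisfies $[w] \notin \mathcal E$. Since $\mathcal L$ surjects onto $(\OO_K/D)^2$, a bounded combination of the basis gives $u \in \mathcal L \cap \mathcal C$. Adding $D\xi'$ if necessary, we make $u$ independent of $w$. For $1 \leq t \leq B$ we now have
\begin{equation}
\label{segment}
\|u + tw\| \ll BQ(\log Q)^{4k} \quad \text{and} \quad \q_1\q_2 \mid f(t).
\end{equation}
The numbers $\theta_i = -\ell_i(u)/\ell_i(w)$ are roots of $f$, and
$$
\theta_2 - \theta_3 = \pm \frac{\det(\ell_2, \ell_3) \det(u, w)}{\ell_2(w)\ell_3(w)} \neq 0.
$$
The prime $\mathfrak Q_1$ divides $\det(u, w)$. It does not divide the denominator, because it divides $\ell_1(w)$ and $w \notin \q_1\OO_K^2$. Hence
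\begin{equation}
\label{bigroots}
h(\theta_2 - \theta_3) \geq \frac{\log \Nm\mathfrak Q_1}{[K' : \Q]} \geq \frac{A \log B}{[K' : K]}.
\end{equation}

\subsubsection{The vectors $y(t)$ have small height in a suitable basis}
We shrink the set of integers $1 \leq t \leq B$ to a set $\mathcal T$ on which the following data are constant:
\begin{itemize}
\item for $i = 1, 2$, an index $j$ with $\mathfrak Q_i \mid m_j(y(t))$, which exists by \eqref{segment};
\item for $v \in S$, an index $j$ minimizing $|m_j(y(t))|_v$, and the integer part of $\log \|y(t)\|_v$.
\end{itemize}
These data take $(\log B)^{O(1)}$ values. Let $y$ and $y'$ be two of the vectors $y(t)$. By the first item, $\det(y, y') \in \q_1\q_2\OO$. Let $v \in S$ and let $j$ be the index in the second item. Since $\nu_j \leq d/2$, we have
$$
|G(y)|_v \gg |m_j(y)|_v^{\nu_j} \|y\|_v^{d - \nu_j} \gg \bigl(|m_j(y)|_v \|y\|_v\bigr)^{d/2},
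$$
and likewise for $y'$. As $\|y\|_v \asymp \|y'\|_v$, we obtain
$$
|\det(y, y')|_v \ll |m_j(y)|_v \|y'\|_v + |m_j(y')|_v \|y\|_v \ll |G(y)|_v^{2/d} + |G(y')|_v^{2/d}.
$$
This is $O(1)$ if $v$ is finite. If $v$ is infinite, it is $O(B^2Q^2(\log Q)^{8k})$ by \eqref{segment} and $n \leq d$.

If all the $y(t)$ are proportional, Lemma \ref{Dorge} applies to $G(Y_1, Y_2) - f(T)$ and a linear form in $Y_1, Y_2$. Otherwise fix two independent vectors $y', y''$ among them, and write $y(t) = z_1(t)y' + z_2(t)y''$. Then
$$
(1 : z_1(t) : z_2(t)) = \bigl(\det(y', y'') : \det(y(t), y'') : \det(y', y(t))\bigr).
$$
For large $B$, the preceding bounds give
\begin{equation}
\label{smallz}
h(z(t)) \leq 2 \log (BQ) - \frac 1k \log \Nm(\q_1\q_2) + O(\log\log Q) \leq 3 \log B.
\end{equation}

\subsubsection{Construction of a second equation}
The points $(t, z(t))$ are zeros of $\Phi := G(Z_1y' + Z_2y'') - f(T)$. After shrinking, they are zeros of a single $K$--irreducible factor $\Phi_0$ of $\Phi$.

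The homogeneous part of $\Phi$ of top degree in $Z_1, Z_2$ does not involve $T$. The same is then true for $\Phi_0$, and this part of $\Phi_0$ is not constant. So $\Phi_0(\theta_i, Z_1, Z_2)$ is a non-constant divisor of the form $G(Z_1y' + Z_2y'')$, and it vanishes at the origin. Thus $\theta_2$ and $\theta_3$ are roots of $\Phi_0(T, 0, 0)$. This polynomial is non-zero, since it divides $f$.

Consider the $K$--vector space of polynomials of degree at most $\deg \Phi_0$ which vanish at all our points. Suppose that it is spanned by $\Phi_0$. By Cramer's rule, the coefficients of $\Phi_0$ are then proportional to minors of a matrix whose entries are monomials of degree at most $d$, evaluated at fewer than $\binom{d + 3}{3}$ of the points. By \eqref{smallz}, the projective height of $\Phi_0$ is $O_d(\log B)$, with a constant depending only on $d$. The same bound follows for $h(\theta_2 - \theta_3)$. This contradicts \eqref{bigroots} by our choice of $A$.

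So the space contains a polynomial coprime to $\Phi_0$. Returning to the coordinates $Y_1, Y_2$, we conclude by Lemmas \ref{Dorge} and \ref{generic}.

\subsection{If $G$ is rational and has a zero of multiplicity $\nu > d/2$}
This zero is unique, hence defined over $K$. If $F$ has a zero of multiplicity $\mu \geq \nu$, it is defined over $K$ for the same reason, and we fix $w$ in its direction. Otherwise we put $\mu = 0$ and fix $w$ with $[w] \notin \mathcal E$. After scaling both forms, we have factorizations in $\OO_K[X, Y]$
$$
G = m^\nu G^*, \qquad F = \ell^\mu F^*,
$$
where $m$ and $\ell$ are linear, $\ell(w) = 0$, and every zero of $F^*$ has multiplicity less than $\nu$.

\begin{lemma}
\label{sieve}
There is a constant $P$ such that $\gg B^{2k}$ points $x \in \mathcal C$ with $\|x\| \leq B$ satisfy $\ell(x)F^*(x) \neq 0$ and $\p^\nu \nmid F^*(x)$ for all primes $\p$ with $\Nm\p > P$.
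\end{lemma}

\begin{proof}
Take $P$ so large that all these primes are good. There are $\gg B^{2k}$ points of $\mathcal C$ with $\|x\| \leq B$, and $O(B^k)$ of them are zeros of $\ell F^*$. Suppose that $\p^\nu \mid F^*(x) \neq 0$. Then $\Nm\p \ll B^{kd/\nu} = o(B^{2k})$. Fix a prime $\mathfrak P \mid \p$ of $K'$. Either $x \in \p\OO_K^2$, or $\mathfrak P$ divides just one $\ell_i(x)$, and then $\mathfrak P^2 \mid \ell_i(x)$. So $x$ lies in one of $O(1)$ sub-$\OO_K$--modules of $\OO_K^2$ attached to $\p$, each of index at least $\Nm\p^2$.

If the points of size at most $B$ in such a module span $K^2$, then all its successive minima are $O(B)$, and these points number $O(B^{2k}/\Nm\p^2)$. The sum over $\p$ is $O(B^{2k}/P)$, which is acceptable for large $P$.

The remaining points lie on $o(B^{2k})$ lines $K\xi$. If $\xi$ is a shortest non-zero integral point of its line, that line contributes $O((B/\|\xi\|)^k)$ non-zero points. For fixed $\varepsilon > 0$, the lines with $\|\xi\| \geq \varepsilon B$ contribute $o(B^{2k})$ points. The others contribute
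$$
\ll \sum_{0 < \|\xi\| < \varepsilon B} (B/\|\xi\|)^k \ll \varepsilon^k B^{2k}.
$$
It remains to take $\varepsilon$ small.
\end{proof}

The points of Lemma \ref{sieve} fall into $O(B^{2k - 1})$ classes modulo $\Z w$. So there is a point $u \in \mathcal C$ with $\|u\| \leq B$, and a large set $\mathcal T$, such that $u + tw$ is one of these points for all $t \in \mathcal T$. We have
$$
m(y(t))^\nu G^*(y(t)) = \ell(u)^\mu F^*(u + tw).
$$
Since $\mu < 2\nu$, this gives $0 \leq \ord_\p m(y(t)) \leq 2 \ord_\p \ell(u)$ when $\Nm\p > P$. At the other primes the valuation of $m(y(t))$ is $O(\log B)$. By the divisor bound, the fractional ideal $m(y(t))\OO_K$ takes $B^{o(1)}$ values. There are $(\log B)^{O(1)}$ units of height $O(\log B)$, so after shrinking $m(y(t))$ is a constant $\lambda$. Lemma \ref{Dorge} now applies to $m(Y_1, Y_2) - \lambda$ and $G(Y_1, Y_2) - f(T)$, and yields \eqref{section}.

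If $\mu = 0$, we conclude by Lemma \ref{generic}. Suppose that $\mu \geq \nu$. At most one of the $m_j(R)$ has degree less than $\deg R$, so
$$
(d - \nu) \deg R \leq \deg f = n - \mu \leq d - \nu.
$$
This forces \eqref{linear}, and Theorem \ref{inclusion} is proved in all cases.

\section{About coverings by the translates of a lattice}
\label{sCoverings}
\subsection{Sublattices with cyclic quotient}
From now on, primes are primes of $\OO$, and a subscript $\p$ denotes completion. Let $\Lambda$ be a lattice. A vector of $\Lambda_\p$ is \emph{primitive} if it is not in $\p\Lambda_\p$. We write $\delta(z, z')$ for the valuation of $\det(z, z')$, computed in a basis of $\Lambda_\p$.

A lattice $M \subseteq \Lambda$ belongs to some $\PP(\Lambda, \n)$ if and only if $M \not\subseteq \p\Lambda$ for all $\p$. We then call $\n$ its \emph{level}. In this case, for every primitive $w \in M_\p$,
\begin{equation}
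\label{cyclic}
M_\p = \OO_\p w + \n\Lambda_\p = \{z \in \Lambda_\p : \delta(z, w) \geq \ord_\p \n\}.
\end{equation}
For a group $\Gamma \subseteq \GL(2, K)$, we denote by $\Gamma M$ the \emph{union} of the lattices $\gamma M$, $\gamma \in \Gamma$.

\begin{lemma}
\label{coverlemma}
Suppose that $\Gamma$ stabilizes $\Lambda$.
\begin{enumerate}
\item A lattice $M$ satisfies $\Gamma M = \Lambda$ if and only if $M \in \PP(\Lambda, \n)$ for some $\n$ such that $\Gamma$ is transitive on $\PP(\Lambda, \n)$.
\item If $\Gamma$ preserves a set of one or two lines of $K^2$, the only such ideal is $\n = \OO$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Gamma M = \Lambda$, then $M$ lies in no $\p\Lambda$, so it has a level $\n$. Any $M' \in \PP(\Lambda, \n)$ contains a vector which is primitive at all $\p \mid \n$. This vector lies in some $\gamma M$, and $M' = \gamma M$ by \eqref{cyclic}. The converse holds because every vector of $\Lambda$ lies in some element of $\PP(\Lambda, \n)$.

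For the second item, a line $V$ gives the element $(V \cap \Lambda) + \n\Lambda$ of $\PP(\Lambda, \n)$. So $\Gamma$ has an orbit with at most two elements, whereas $|\PP(\Lambda, \n)| \geq 3$ for $\n \neq \OO$.
\end{proof}

\subsection{Lattices whose translates have the same union}
The next theorem replaces the case by case study of coverings in \cite{FK1, FK2, FK3}.

\begin{theorem}
\label{lattices}
Let $\Gamma \subseteq \GL(2, K)$ be a group which stabilizes some lattice, and let $L$ be any lattice. There is a lattice $L_0 \supseteq L$, with stabilizer $\Gamma_0$ in $\Gamma$, such that every lattice $M$ with $\Gamma M = \Gamma L$ has a translate $M' = \gamma M$, $\gamma \in \Gamma$, satisfying $\Gamma_0M' = L_0$. In particular, $\Gamma L_0 = \Gamma L$.
\end{theorem}

\begin{proof}
The module $\Lambda$ generated by $\Gamma L$ is a $\Gamma$--stable lattice. Let $U$ be the closure of $\Gamma L$ in $\widehat\Lambda := \prod_\p \Lambda_\p$, and let $\Omega$ be the set of elements of $U$ which are primitive at every prime. Call a prime $\p$ \emph{active} if one can leave $\Omega$ by replacing the $\p$--component of an element of $\Omega$ by another primitive vector.

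Let $M$ satisfy $\Gamma M = \Gamma L$. Then $M$ lies in no $\p\Lambda$, so it has a level $\mathfrak m$ in $\Lambda$. Its translates have the same level, hence are finite in number, and
$$
U = \bigcup_{\gamma \in \Gamma} \gamma\widehat M.
$$
In particular, active primes divide $\mathfrak m$.

\smallskip
\noindent $\bullet$ \emph{If $\p$ is active, then $\ord_\p \mathfrak m$ does not depend on $M$.} Fix $z \in \Omega$ and a primitive $z' \in \Lambda_\p$ which show that $\p$ is active. Let $W$ be the set of vectors of $\Lambda_\p$ which, substituted for $z_\p$, give an element of $U$. Then $z_\p \in W$ and $z' \notin W$. The set $W$ is a union of lattices $\gamma M_\p$, so \eqref{cyclic} gives
$$
W = \{x \in \Lambda_\p : \delta(x, w) \geq \ord_\p \mathfrak m \text{ for some primitive } w \in W\}.
$$
Let $r$ be the maximum of $\delta(z', w)$ over the primitive $w \in W$, so that $r < \ord_\p \mathfrak m$. Let $s$ be the least integer with $\p^sz' \subseteq W$. Then $\ord_\p \mathfrak m = r + s$. Neither $r$ nor $s$ depends on $M$.

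\smallskip
\noindent $\bullet$ \emph{Definition of $L_0$.} Let $\mathfrak m_0$ be the part of $\mathfrak m$ supported on the active primes. Fix $w \in \Omega \cap \widehat L$. Let $L_0$ be the lattice of level $\mathfrak m_0$ with $w \in \widehat L_0$. It does not depend on $M$, and it contains $L$. After replacing $M$ by a translate, we have $w \in \widehat M$. Then $M \subseteq L_0$, with equality at the active primes.

\smallskip
\noindent $\bullet$ \emph{Proof that $\Gamma_0M = L_0$.} Let $x \in L_0$. At each inactive prime $\p \mid \mathfrak m$, replace $w_\p$ by a primitive vector $w'_\p$ with $x \in \OO_\p w'_\p$. Making these changes one at a time, we see that the resulting element $w'$ is still in $\Omega$. So $w' \in \gamma\widehat M$ for some $\gamma \in \Gamma$. The lattices $\gamma L_0$ and $L_0$ have level $\mathfrak m_0$, and both contain $w_\p$ at every active prime. Hence $\gamma \in \Gamma_0$.

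We check locally that $x \in \gamma M$. If $\p$ is active, then $\gamma M_\p = (L_0)_\p$. If $\p$ is inactive and divides $\mathfrak m$, then $x \in \OO_\p w'_\p \subseteq \gamma M_\p$. At all other primes $\gamma M_\p = \Lambda_\p$.
\end{proof}

\section{The case of toric forms}
\label{sToric}
As in the classical theory of quadratic forms, we will use values which are nearly prime. Let $\mathfrak a$ be a fractional ideal in a ring of $S$--integers, let $\mathfrak m$ be an ideal and let $0 \neq x_0 \in \mathfrak a$. Let $\mathfrak d$ be the part of $x_0\mathfrak a^{-1}$ supported on the primes dividing $\mathfrak m$. The ray class of $x_0(\mathfrak a\mathfrak d)^{-1}$ modulo $\mathfrak m$ contains infinitely many primes $\p$, and for each of them
\begin{equation}
\label{ray}
x\mathfrak a^{-1} = \p\mathfrak d \quad \text{for some } x \equiv x_0 \bmod \mathfrak m\mathfrak a.
\end{equation}

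\subsection{Invariants of the value set}
\label{sInvariants}
Let $(F, L)$ be a pair with $F$ toric. Dividing by a non-zero value, we assume that $F \in K[X, Y]$. If $F$ has only one zero, the pair is equivalent to some $(cX^a, \mathfrak a \oplus \mathfrak b)$. It is then degenerate, with the same value set as $(cX^aY^a, \mathfrak a \oplus \OO)$.

Suppose now that $F$ has two zeros. We can identify $K^2$ with a quadratic algebra $E$ in such a way that $F = c\chi$, where
\begin{itemize}
\item either $E = K \times K$ and $\chi(x) = x_1^ax_2^b$ with $1 \leq a \leq b$;
\item or $E$ is a field and $\chi = \Nm_{E/K}^a$, in which case we put $b = a$.
\end{itemize}
Let $\OO_E$ be the integral closure of $\OO$ in $E$, let $\Lambda$ be the $\OO_E$--module generated by $L$, and let $\f$ be the level of $L$ in $\Lambda$. For $x \in L$ with $F(x) \neq 0$, put $I(x) := x\Lambda^{-1}$, an ideal of $\OO_E$.

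The module $\Lambda_\p$ has at most two maximal $\OO_E$--submodules, and neither contains $L_\p$. A group is never the union of two proper subgroups, so $L_\p$ contains a generator $x_\p$ of $\Lambda_\p$. By \eqref{cyclic},
\begin{equation}
\label{order}
L_\p = x_\p(\OO_\p + \f\OO_{E, \p}).
\end{equation}
So $I(x)$ can be made coprime to any given ideal. Consequently $F(x)\OO = \mathfrak c\, \chi(I(x))$, where $\mathfrak c$ is the fractional ideal generated by $F(L)$.

\begin{lemma}
\label{invariants}
The set $F(L)$ determines $a$, the algebra $E$, and $\ord_\p \f$ for every prime $\p$ which is not inert in $E$. It determines whether $a$ divides $b$. If $E = K \times K$ and $\f \neq \OO$, it determines $b$.
\end{lemma}

\begin{proof}
Let $\Sigma_\p$ be the set of the $\p$--adic valuations of the non-zero ideals $F(x)\mathfrak c^{-1}$, $x \in L$. Let $r = \ord_\p \f$. An element of $\OO_\p + \f\OO_{E, \p}$ either lies in $\f\OO_{E, \p}$, or is the product of a unit and an element of $\OO_\p$. With $\N = \{0, 1, \dots\}$, we deduce from \eqref{order} that
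$$
\Sigma_\p =
\begin{cases}
(a + b)\N & \text{if } \p \text{ is inert}, \\
(a + b)\N \cup \bigl(r(a + b) + a\N + b\N\bigr) & \text{otherwise}.
\end{cases}
$$
Thus $a$ is the least positive element of $\bigcup_\p \Sigma_\p$, and $a \mid b$ if and only if this union lies in $a\N$. We have $a \in \Sigma_\p$ exactly when $\p$ is not inert and $r = 0$. By Chebotarev's theorem, this determines $E$. If $\p$ is not inert and $r > 0$, then $a + b$ is the least positive element of $\Sigma_\p$, and $r(a + b) + a$ is its least element not divisible by $a + b$.
\end{proof}

\begin{lemma}
\label{mixed}
If $F(L) = G(M)$ and $F$ is toric, then $G$ is toric.
\end{lemma}

\begin{proof}
We may assume that $F = c\chi$ as above. Then $G \in K[X, Y]$. Suppose that $G$ has at least three zeros, and let $\nu < d := \deg G$ be one of their multiplicities. For all but finitely many primes $\p$ which split completely in the splitting field of $G$, we have $\nu \in \Sigma_\p$. So $a < d$.

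For infinitely many $\p$ there is $z \in \OO + \f\OO_E$ such that $s = \chi(z)$ has valuation $a$ at $\p$. Since $zL \subseteq L$, we have $sG(M) \subseteq G(M)$. Theorem \ref{inclusion} gives $sG = G \circ \tau$ for some $\tau \in \GL(2, K)$. These matrices $\tau$ permute the zeros of $G$, so they are finite in number up to scalars. Hence the numbers $s$ lie in finitely many cosets of $(K^*)^d$. This is impossible because $0 < a < d$.
\end{proof}

In the next two subsections, $(G, M)$ is a second toric pair with two zeros and with $G(M) = F(L)$. We denote its data by $b'$, $\Lambda'$, $\f'$ and $I'$. It has the same $a$, $E$ and $\mathfrak c$ as $(F, L)$.

\subsection{If the zeros are defined over $K$}
\begin{prop}
\label{split}
If $E = K \times K$ and $(F, L)$ is non-degenerate, then $(G, M)$ is equivalent to $(F, L)$.
\end{prop}

\begin{proof}
We have $\f = \f'$ by Lemma \ref{invariants}, and by symmetry we may assume that $b \leq b'$. It suffices to show that $b = b'$ and to find $x \in L$ and $y \in M$ with $F(x) = G(y) \neq 0$, such that $I(x) = I'(y)$ is coprime to $\f$. Indeed, we then have $L = \OO x + \f\Lambda$ and $M = \OO y + \f\Lambda'$, and multiplication by $y/x$ is an equivalence.

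We view ideals of $\OO_E$ as couples of ideals of $\OO$. Applying \eqref{ray} to each coordinate, with modulus $\f$, we find $x \in L$ with $I(x) = (\p, \q)$, where $\p$ and $\q$ are distinct primes not dividing $\f$. Take $y \in M$ with $G(y) = F(x)$ and write $I'(y) = (\mathfrak y_1, \mathfrak y_2)$. Then
$$
\mathfrak y_1^a\mathfrak y_2^{b'} = \p^a\q^b.
$$
If $b' > a$, then $\p \nmid \mathfrak y_2$. If $b' = a$, we ensure this by exchanging the coordinates of $M$. So $\mathfrak y_2$ is $\q$ or $\OO$. In the first case $b = b'$ and $I'(y) = I(x)$, as required.

In the second case $a \mid b$, hence $a \mid b'$ by Lemma \ref{invariants}. If $\f = \OO$, then $M = \Lambda'$ has the shape $\mathfrak a' \oplus \OO y_2$, and $(G, M)$ is degenerate, contrary to our hypothesis. So $\f \neq \OO$, which gives $b = b'$. By \eqref{ray} we can change $y_1$ so that $y \in M$ and $I'(y) = (\p', \OO)$ for a prime $\p' \nmid \f$. Any $x \in L$ with $F(x) = G(y)$ then has $I(x) = (\p', \OO)$, after possibly exchanging the coordinates of $L$ when $a = b$.
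\end{proof}

\subsection{If the zeros are conjugate over $K$}
Let $E$ be a field, and let $\mathfrak g$ be the part of $\f$ supported on the non-inert primes. Put $L^+ := L + \mathfrak g\Lambda$.

\begin{prop}
\label{field}
Let $\Gamma = \Aut(F, L^+)$. Then $(G, M)$ is equivalent to a pair $(F, M')$ with $\Gamma M' = \Gamma L$.
\end{prop}

\begin{proof}
The two pairs share a non-zero value. After multiplying $M$ by an element of $E^*$, we may therefore assume that $G = F$. By Lemma \ref{invariants}, $\mathfrak g$ is also the non-inert part of $\f'$. Put $M^+ := M + \mathfrak g\Lambda'$, and let $\mathfrak h$ be the inert part of $\f\f'$. Then $\mathfrak hL^+ \subseteq L$ and $\mathfrak hM^+ \subseteq M$. We claim that for each $x_0 \in L$ there is $\gamma \in \Aut(F, K)$ with
\begin{equation}
\label{claim}
\gamma L^+ = M^+ \quad \text{and} \quad \gamma x_0 \in M.
\end{equation}
Since $\mathfrak g$ and $\mathfrak h$ are coprime, the class $x_0 + \mathfrak hL^+$ contains a non-zero $x$ with $I(x)$ coprime to $\mathfrak g$. We apply \eqref{ray} in $\OO_E$ with modulus $\mathfrak g\mathfrak h$. This allows us to assume that $I(x) = \mathfrak P\mathfrak d$, where $\mathfrak P \nmid \mathfrak g$ is prime and $\mathfrak d$ is a product of inert primes.

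Take $y \in M$ with $F(y) = F(x)$. The ideal $I'(y)$ has the same relative norm as $\mathfrak P\mathfrak d$, so it equals $I(x)$ or its conjugate. Accordingly, let $\gamma(z) = yz/x$ or $\gamma(z) = y\bar z/\bar x$. Then $F \circ \gamma = F$, $\gamma x = y$ and $\gamma\Lambda = \Lambda'$. By \eqref{cyclic} we have $L^+ = \OO x + \mathfrak g\Lambda$ and $M^+ = \OO y + \mathfrak g\Lambda'$, so $\gamma L^+ = M^+$. Finally $\gamma x_0 \in y + \mathfrak hM^+ \subseteq M$, which proves the claim.

A first application of \eqref{claim} reduces us to the case $M^+ = L^+$. Then \eqref{claim} says that $L \subseteq \Gamma M$, and $M \subseteq \Gamma L$ follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{central}}
\label{sProof}
\subsection{The non-degenerate pairs}
Let $(F, L)$ be non-degenerate. Define
$$
\Gamma :=
\begin{cases}
\Aut(F, K) & \text{if } F \text{ is not toric}, \\
\{\mathrm{id}\} & \text{if } F \text{ is toric and } E = K \times K, \\
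\Aut(F, L^+) & \text{if } F \text{ is toric and } E \text{ is a field}.
\end{cases}
$$
This group stabilizes a lattice, since it is finite in the first case. We assert that every pair with value set $F(L)$ is equivalent to some $(F, M)$ with $\Gamma M = \Gamma L$.

If $F$ is toric, this follows from Lemma \ref{mixed} and Propositions \ref{split} and \ref{field}. If $F$ is not toric, neither is the other form, by Lemma \ref{mixed}. We apply Theorem \ref{inclusion} with the two forms ordered by degree. It shows that they are isomorphic over $K$, so the second pair is equivalent to some $(F, M)$. Two more applications give $L \subseteq \Gamma M$ and $M \subseteq \Gamma L$.

Let $L_0$ be given by Theorem \ref{lattices}. Then $F(L_0) = F(L)$, and every pair with this value set is equivalent to some $(F, M)$ with $\Aut(F, L_0)M = L_0$. Conversely, the last equality implies $F(M) = F(L_0)$. Lemma \ref{coverlemma} turns it into condition \eqref{transitive}.

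By transitivity, each ideal satisfying \eqref{transitive} gives a single class. Suppose that $\n$ and $\n'$ give the same class. Then some $\sigma \in \Aut(F, K)$ maps an element of $\PP(L_0, \n)$ to an element of $\PP(L_0, \n')$, so $\n' = (\det \sigma)\n$. If $F$ is not toric, $\sigma$ has finite order. If $E$ is a field, $\sigma$ multiplies the norm form by a root of unity. In both cases $\det \sigma$ is a root of unity, and $\n = \n'$. If $E = K \times K$, then $\Aut(F, K)$ permutes the two axes, and $\n = \n' = \OO$ by Lemma \ref{coverlemma}. This proves the first item.

\subsection{The degenerate pairs}
The pairs listed in the second item clearly have value set \eqref{degenerate}. Let $(G, M)$ be any pair with this value set, where we may assume $c = 1$. We compare it with $(X^aY^a, \mathfrak a \oplus \OO)$ by means of Lemmas \ref{mixed} and \ref{invariants}. The form $G$ is toric. If it has one zero, then $(G, M)$ is equivalent to some $(c'X^a, \mathfrak a' \oplus \mathfrak b)$.

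If $G$ has two zeros, then $E = K \times K$, $\f' = \OO$ and $b' = ae$ for some $e \geq 1$. By \eqref{ray}, some value $G(y)$ generates $\mathfrak c\p^a$ with $\p$ prime. This forces $I'(y) = (\p, \OO)$, after possibly exchanging the coordinates when $e = 1$. So $(G, M)$ is equivalent to some $(c'X^aY^{ae}, \mathfrak a' \oplus \OO)$.

In both cases $\{c'z^a : z \in \mathfrak a'\} = \{z^a : z \in \mathfrak a\}$. Thus $c' \in (K^*)^a$, and by rescaling $X$ we obtain $c' = 1$. Comparing the ideals generated by the two sets gives $\mathfrak a' = \mathfrak a$. This establishes Theorem \ref{central}.

\subsection{From Theorem \ref{central} to the corollaries}
In both corollaries the automorphism group of $F$ is finite. By the second item of Theorem \ref{central}, the pairs $(F, L)$ are non-degenerate.

In Corollary \ref{corD4}, Lemma \ref{coverlemma} shows that only $\n = \OO$ satisfies \eqref{transitive}, so there is a single class. The group ${\bf D}_4$ permutes the coordinate axes. So does every automorphism of $\alpha X^d + \beta Y^d$, because the Hessian of this form is a non-zero multiple of $(XY)^{d - 2}$.

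For Corollary \ref{corZ}, identify $L_0$ with $\Z^2$, and let $H$ be the form which corresponds to $F$. Then $A = \Aut(H, \Z^2)$ is a finite subgroup of $\GL(2, \Z)$. The group $A^+ = A \cap \mathrm{SL}(2, \Z)$ is cyclic of order $1$, $2$, $3$, $4$ or $6$. Since $-1$ acts trivially, the orbits of $A^+$ on $\PP^1(\Z/n)$ have at most three elements. An element of $A \setminus A^+$ has eigenvalues $\pm 1$, so it fixes a point of $\PP^1(\Z/n)$, and this point has the same orbit under $A$ as under $A^+$.

Hence $A$ always has an orbit with at most three elements. For $n \geq 2$, transitivity therefore forces $n = 2$ and $3 \mid |A|$. Conversely, an element of order $3$ is transitive on $\PP^1(\Z/2)$, because its characteristic polynomial $T^2 + T + 1$ is irreducible modulo $2$. The classes attached to $n = 1$ and $n = 2$ are those of $H(X, Y)$ and $H(2X, Y)$, and the corollary follows.

\begin{thebibliography}{99}

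\bibitem{BG}
E.~Bombieri and W.~Gubler,
\emph{Heights in Diophantine geometry.}
Cambridge University Press, 2006.

\bibitem{BS}
E.~Bombieri and W.~M.~Schmidt,
\emph{On Thue's equation.}
Invent. Math. {\bf 88} (1987), 69--81.

\bibitem{CK}
J.~E.~Cremona and P.~Koymans,
\emph{Lattice coverings and homogeneous covering congruences.}
arXiv:2601.03212.

\bibitem{De}
B.~N.~Delone,
\emph{The geometry of positive quadratic forms, II.}
Uspekhi Mat. Nauk {\bf 4} (1938), 102--164.

\bibitem{Do}
K.~D\"orge,
\emph{Einfacher Beweis des Hilbertschen Irreduzibilit\"atssatzes.}
Math. Ann. {\bf 96} (1927), 176--182.

\bibitem{FK1}
\'E.~Fouvry and P.~Koymans,
\emph{Binary forms with the same value set I.}
arXiv:2404.11231.

\bibitem{FK2}
\'E.~Fouvry and P.~Koymans,
\emph{Binary forms with the same value set II. The case of ${\bf D}_4$.}
arXiv:2404.13952.

\bibitem{FK3}
\'E.~Fouvry and P.~Koymans,
\emph{Binary forms with the same value set III. The case of ${\bf D}_3$ and ${\bf D}_6$.}
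arXiv:2404.18725.

\bibitem{FKquad}
\'E.~Fouvry and P.~Koymans,
\emph{Binary quadratic forms with the same value set.}
arXiv:2404.09575.

\bibitem{Gr}
G.~Greaves,
\emph{Power-free values of binary forms.}
Quart. J. Math. Oxford (2) {\bf 43} (1992), 45--65.

\bibitem{HB}
D.~R.~Heath-Brown,
\emph{The density of rational points on curves and surfaces.}
Ann. of Math. (2) {\bf 155} (2002), 553--598.

\bibitem{Li}
D.~Li,
\emph{Indefinite binary forms representing the same numbers.}
Math. Proc. Cambridge Philos. Soc. {\bf 92} (1982), 29--33.

\bibitem{Sch}
E.~Schering,
\emph{Th\'eor\`emes relatifs aux formes binaires quadratiques qui repr\'esentent les m\^emes nombres.}
J. Math. Pures Appl. (2) {\bf 4} (1859), 253--270.

\bibitem{Wa}
G.~L.~Watson,
\emph{Determination of a binary quadratic form by its values at integer points.}
Mathematika {\bf 26} (1979), 72--75.

\end{thebibliography}
\end{document}
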